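\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{Remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{Poincar\'e inequalities on intrinsic regular submanifolds of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which co-horizontal intrinsic $C^1$ submanifolds of a Carnot group support a Poincar\'e inequality. In every step and codimension, such an inequality holds near a point exactly when the tangent group at that point is generated by its horizontal layer, and it then holds with every exponent $p>1$. The exponent $p=1$ can fail, already in codimension two in the second Heisenberg group. More generally, an intrinsic Lipschitz graph with small constant $\lambda$ over a Carnot subgroup supports a $p$-Poincar\'e inequality for $p\geq 1+C\lambda$, while there are such graphs that support none for $p<1+c\lambda^2$.
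\end{abstract}

\maketitle

\section{Introduction}

In a Carnot group $\G$, the role of $C^1$ submanifolds of low codimension is played by the noncritical level sets of maps with continuous horizontal derivatives, and that of Lipschitz submanifolds by intrinsic Lipschitz graphs \cite{FSSC1,FSSC2,FS}. These sets are the building blocks of rectifiability in Carnot groups \cite{Vi}. An intrinsic regular submanifold is locally Ahlfors regular, and it blows up at each point to a homogeneous subgroup, its tangent group. From the Euclidean point of view it may be a fractal \cite{KSC}.

To do first order analysis on such a set one needs a Poincar\'e inequality in the sense of Heinonen and Koskela \cite{HK}. Together with Ahlfors regularity, it gives access to Sobolev inequalities, quasiconformal theory and Cheeger's differentiation theorem \cite{Ch}. In Euclidean space there is nothing to prove, since a Lipschitz graph is bi-Lipschitz equivalent to a plane. In a Carnot group the graph map is in general only H\"older continuous. Semmes' topological criterion \cite{Se} does not apply either, because the Hausdorff dimension exceeds the topological one. In graph coordinates, the question concerns vector fields whose coefficients are merely H\"older continuous and whose integral curves need not be unique.

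For smooth submanifolds one can use Jerison's theorem \cite{Je}, once the restricted distance has been compared with the induced sub-Riemannian one. This comparison is due to Antonelli and Le Donne \cite{AL} for smooth non-characteristic hypersurfaces of the Heisenberg groups $\HH^n$, $n\geq2$, and to Le Donne, Nalon, Paddeu and Verzellesi \cite{LNPV} in hypergenerated groups. Extensions of Jerison's theorem to nonsmooth vector fields, such as \cite{Ma,BBP}, require coefficients that are at least Euclidean Lipschitz. The closest result under intrinsic assumptions is due to Citti, Manfredini, Pinamonti and Serra Cassano \cite{CMPS}. For intrinsic Lipschitz graphs of codimension one in $\HH^n$, $n\geq2$, they prove a Poincar\'e-type inequality for the function that defines the graph.

Here we treat arbitrary functions, groups and codimensions. A homogeneous subgroup is called a \emph{Carnot subgroup} if its Lie algebra is generated by its horizontal vectors. The other definitions are in Section \ref{sec:def}.

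\begin{teo}\label{T1}
Let $S$ be a regular submanifold of a Carnot group and let $z_0\in S$. The following are equivalent:
\begin{itemize}
\item[(i)] the tangent group of $S$ at $z_0$ is a Carnot subgroup;
\item[(ii)] for every $p>1$, $S$ supports a $p$-Poincar\'e inequality near $z_0$;
\item[(iii)] for some $p<\infty$, $S$ supports a $p$-Poincar\'e inequality near $z_0$;
\item[(iv)] $S$ is quasiconvex near $z_0$.
\end{itemize}
\end{teo}

In $\HH^n$, condition (i) always holds in codimension $k<n$. In the critical codimension $k=n$ it says that the tangent group is not abelian. Theorem \ref{T1} rests on the following quantitative statement.

\begin{teo}\label{T2}
Let $\G=\W\cdot\LL$ be a splitting in which $\LL$ is horizontal and $\W$ is a Carnot subgroup. There is $C_0\geq2$ such that, for $0<\lambda\leq 1/C_0$, every $\lambda$-graph over $\W$ is quasiconvex and supports a $p$-Poincar\'e inequality for each $p\geq1+C_0\lambda$. The constants in the inequality depend only on $p$ and on the splitting.
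\end{teo}

Every Carnot group supports a $1$-Poincar\'e inequality, so the loss in the exponent might look like a defect of the proof. It cannot be avoided.

\begin{teo}\label{T3}
For every $n\geq2$ there is a splitting $\HH^n=\W\cdot\LL$, where $\W\cong\HH^1\times\R^{n-2}$ is a Carnot subgroup of codimension $n$, with the following properties.
\begin{itemize}
\item[(i)] Some regular submanifold has tangent group $\W$ at a point and supports no $1$-Poincar\'e inequality near that point.
\item[(ii)] There is $c>0$ such that, for every small $\lambda>0$, some $\lambda$-graph over $\W$ supports no $p$-Poincar\'e inequality with $p<1+c\lambda^2$.
\end{itemize}
\end{teo}

We do not determine the exact order of the threshold, which lies between $\lambda^2$ and $\lambda$, nor the splittings for which $p=1$ is always reached.

The proof of Theorem \ref{T2} follows the slope $a$ of a function and the slope $b$ of the graph through the scales. On a flat graph the pair $(a,b)$ is a martingale. In general it has a drift, which is bounded by a product of two deviations from affine functions. Because $\W$ is generated by horizontal vectors, these deviations are controlled in turn by the increments of $(a,b)$. The convexity of $|a|^p(1+|b|^2/\lambda)$ then absorbs the drift. Multiscale affine approximation goes back to Dorronsoro \cite{Do} and was applied to intrinsic graphs by Chousionis, Li and Young \cite{CLY}. The use of a convex function along a martingale is in the spirit of Burkholder \cite{Bu}. The examples in Theorem \ref{T3} are built on vertical curves of abnormally small measure, a phenomenon found by Kozhevnikov \cite{Ko} and studied further by Antonelli and Young \cite{AY}.

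The paper is organized as follows. Section \ref{sec:def} contains the definitions and Section \ref{sec:graphs} the elementary properties of graphs. In Section \ref{sec:approx} we construct the slopes and prove the two estimates that relate consecutive scales. Theorems \ref{T2} and \ref{T1} are proved in Section \ref{sec:PI}, and Theorem \ref{T3} in Section \ref{sec:ex}.

\section{Definitions}\label{sec:def}

Let $\G$ be a Carnot group with Lie algebra $V_1\oplus\dots\oplus V_s$, identity $e$, dilations $\delta_r$ and homogeneous dimension $Q$. Let $d$ be the Carnot--Carath\'eodory distance and $\|g\|=d(e,g)$.

In this paper a \emph{splitting} $\G=\W\cdot\LL$ is given by a decomposition $V_1=W_1\oplus L_1$ with $[L_1,L_1]=0$ and $W_1\neq0$. We set
$$\mathfrak w=W_1\oplus V_2\oplus\dots\oplus V_s,\qquad \W=\exp\mathfrak w,\qquad \LL=\exp L_1,\qquad k=\dim L_1,\qquad q=Q-k.$$
The subgroup $\W$ is normal, and we identify $\LL$ with $L_1$. We assume that $W_1\perp L_1$. This replaces $d$ by an equivalent distance and affects only constants. The two components
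$$x:\G\to W_1,\qquad y:\G\to L_1$$
of the horizontal projection are $1$-Lipschitz homomorphisms, and $\|v\|=|v|$ for $v\in\LL$. We write $\pi(g)=g\,y(g)^{-1}\in\W$, so that $\|\pi(g)\|\leq2\|g\|$.

\begin{deff}
Let $0<\lambda\leq1/2$. A set $\Gamma\subset\G$ is a \emph{$\lambda$-graph} over $\W$ if it meets every coset $g\LL$ in exactly one point and
$$|y(z)-y(z')|\leq\lambda\, d(z,z')\qquad\text{for all }z,z'\in\Gamma.$$
\end{deff}

Up to a factor $2$ in $\lambda$, these are the entire intrinsic $\lambda$-Lipschitz graphs of \cite{FS}.

\begin{deff}
A set $S\subset\G$ is a \emph{regular submanifold} of codimension $k$ if near each $z_0\in S$ it is the zero set of a continuous $\R^k$-valued map $f$ with continuous horizontal derivatives, whose Pansu differential at $z_0$ is surjective and has as kernel the factor $\W$ of a splitting. This kernel is the \emph{tangent group} of $S$ at $z_0$.
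\end{deff}

The complement $\LL$ exists automatically if $k=1$, and also if $\G=\HH^n$ and $k\leq n$ \cite{FSSC2}.

Graphs and submanifolds carry the restriction of $d$ and a measure $\mu$ comparable to the Hausdorff measure $\mathcal H^q$. Their closed balls are denoted by $B(z,r)$. A Borel function $\varrho\geq0$ is an \emph{upper gradient} of $u$ if $|u(z)-u(z')|\leq\int_\gamma\varrho\,ds$ for every rectifiable curve $\gamma$ in the set with endpoints $z,z'$.

\begin{deff}
The set supports a \emph{$p$-Poincar\'e inequality} if there are $C,\Lambda\geq1$ such that
\begin{equation}\label{PI}
\fint_{B(z,r)}|u-u_{B(z,r)}|\,d\mu\leq Cr\Big(\fint_{B(z,\Lambda r)}\varrho^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls, all continuous $u$ and all upper gradients $\varrho$ of $u$. Here $u_B$ is the mean of $u$ on $B$. The set is \emph{quasiconvex} if any two points $z,z'$ are joined in it by a curve of length at most $Cd(z,z')$. These properties hold \emph{near $z_0$} if they hold for all points close enough to $z_0$ and all small radii.
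\end{deff}

We write $\Lip u(z)=\limsup_{z'\to z}|u(z')-u(z)|/d(z,z')$. The symbols $\lesssim$, $\approx$, $C$, $c$ refer to positive constants that depend only on the splitting. Any further dependence is shown by a subscript.

\section{Graphs with small constant}\label{sec:graphs}

Given a $\lambda$-graph $\Gamma$, let $\Pi(g)$ be the point of $\Gamma\cap g\LL$. Let $dw$ be Lebesgue measure on $\W$ in exponential coordinates.

\begin{lemma}\label{L:graph}
A $\lambda$-graph $\Gamma$ is closed and has the following properties.
\begin{itemize}
\item[(i)] For $g\in\G$ and $z\in\Gamma$,
$$d(g,\Pi g)\leq2|y(g)-y(z)|+2\lambda d(g,z),\qquad d(\Pi g,z)\leq4d(g,z).$$
\item[(ii)] For each $g\in\G$, the map $w\mapsto\Pi(gw)$ is a homeomorphism of $\W$ onto $\Gamma$ with inverse $z\mapsto\pi(g^{-1}z)$. It sends $dw$ to a measure $\mu$ that does not depend on $g$.
\item[(iii)] $\mu(B(z,r))\approx r^q$ for all $z\in\Gamma$ and $r>0$. In particular $\mu\approx\mathcal H^q$ on $\Gamma$.
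\end{itemize}
\end{lemma}

\begin{proof}
If $\Pi g=gv$, then $|y(g)+v-y(z)|\leq\lambda(d(g,z)+|v|)$, which gives (i). It follows that $d(\Pi g',\Pi g)\leq4d(g'v,gv)$ for every $g'$. So $\Pi$ is continuous, and its fixed point set $\Gamma$ is closed.

The formula for the inverse in (ii) is immediate. If $g=w_0v$ with $w_0\in\W$ and $v\in\LL$, then $\Pi(gw)=\Pi(w_0\,vwv^{-1})$, and $w\mapsto w_0\,vwv^{-1}$ preserves $dw$. This proves (ii). For $z\in\Gamma$ we have $\frac12\|w\|\leq d(z,\Pi(zw))\leq4\|w\|$, and (iii) follows.
\end{proof}

The next lemma is a simple case of the level set description of graphs in \cite{Vi}.

\begin{lemma}\label{L:ext}
Let $E\subset\G$ and let $\psi:E\to L_1$ be $(\lambda/\sqrt k)$-Lipschitz. Then there is a $\lambda$-graph $\Gamma$ with $\Gamma\cap E=\{z\in E:y(z)=\psi(z)\}$.
\end{lemma}

\begin{proof}
Extend $\psi$ componentwise to a $\lambda$-Lipschitz map on $\G$ and let $\Gamma=\{y=\psi\}$. For each $g$, the map $v\mapsto\psi(gv)-y(g)$ is a contraction of $L_1$. Hence $\Gamma$ meets $g\LL$ exactly once.
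\end{proof}

\begin{Remark}\label{R:local}
Let $S=\{f=0\}$ be a regular submanifold through $e$ with tangent group $\W$ there. After composing $f$ with a linear isomorphism, its differential at $e$ is $y$. The Lipschitz constant of $\psi=y-f$ on a ball centered at $e$ then tends to zero with the radius. By Lemma \ref{L:ext}, for every $\lambda$ the set $S$ agrees with a $\lambda$-graph over $\W$ in some neighbourhood of $e$.
\end{Remark}

\section{Affine approximations}\label{sec:approx}

In this section $\W$ is a Carnot subgroup and $\Gamma$ is a $\lambda$-graph over it. A parameter $\theta\in(0,1/2]$ will be the ratio of consecutive scales, and $\lambda$ is assumed small in terms of $\theta$.

A function $f$ on $\Gamma$ is extended to $\G$ as $f\circ\Pi$, so that it is constant on the cosets $g\LL$. We let $\phi=y\circ\Pi$. An \emph{affine} function is one of the form $\ell=c+a\cdot x$, and $a$ is its slope. Note that $x\circ\Pi=x$. Vector valued functions are treated componentwise.

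\subsection{Construction of the slopes}

For a linear map $M:W_1\to L_1$ with $|M|\leq1$, consider the subgroup $\W_M=\{y=Mx\}$. It is parametrized by
$$e_M(\xi)=\exp(\xi+M\xi^{(1)}),\qquad\xi\in\mathfrak w,$$
where $\xi^{(1)}$ is the component of $\xi$ in $W_1$. We give $\W_M$ the Haar measure $dh$ that corresponds to $d\xi$. In exponential coordinates, the map $\pi\circ e_M$ adds to each layer of $\xi$ a polynomial in $M$ and in the lower layers. Hence it is a measure preserving bijection onto $\W$, with polynomial inverse.

Fix an even probability density $\kappa\in C_c^\infty(\mathfrak w)$ that is positive on the compact set of those $\xi$ for which $\|\pi e_M(\xi)\|\leq4$ for some $|M|\leq1$. Define $\kappa^M$ on $\W$ by $\kappa^M(\pi e_M(\xi))=\kappa(\xi)$. Since $\kappa$ is even,
\begin{equation}\label{sym}
\kappa^M(\pi(h))=\kappa^M(\pi(h^{-1}))\qquad\text{for }h\in\W_M.
\end{equation}
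Let $\xi_0,\xi_1,\dots$ be independent random variables with density $\kappa$, and let
$$h_M=e_M(\xi_0)\cdot\delta_\theta e_M(\xi_1)\cdot\delta_{\theta^2}e_M(\xi_2)\cdots\in\W_M .$$
The product converges and $\|h_M\|\leq C$. The coordinates of $h_M$ are polynomials in $M$ of degree at most $s$, so their coefficients are uniformly bounded too. The law of $h_M$ has density
$$n^M(h)=\mathbb E\,\kappa^M\big(\pi(h\,(\delta_\theta h_M)^{-1})\big).$$
Let $X_i$ be an orthonormal basis of $W_1$. The left invariant fields $Z_i^M=X_i+MX_i$ are tangent to $\W_M$. Define $\eta^M$ and $\zeta^M=(\zeta_i^M)$ on $\W$ by
$$\eta^M(\pi h)=n^M(h),\qquad\zeta_i^M(\pi h)=-Z_i^Mn^M(h).$$
The functions $\kappa^M,\eta^M,\zeta^M$ are supported in a fixed ball $\{\|w\|\leq C_2\}$, and all their derivatives in $(M,w)$ are bounded independently of $\theta$. Moreover $\int x\,\eta^0\,dw=0$. Set
$$C_1=4(C_2+1),\qquad R=2C_1 .$$

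For a continuous $f$ on $\Gamma$, $g\in\G$ and $r>0$ we define
$$D(g,M,r)f=\frac1r\int_\W f(g\,\delta_rw)\,\zeta^M(w)\,dw=-\frac1r\int_{\W_M}f(g\,\delta_rh)\,Z^Mn^M(h)\,dh .$$

\begin{lemma}\label{L:D}
The functional $D$ has the following properties.
\begin{itemize}
\item[(i)] If $\ell$ is affine, then $D(g,M,r)\ell$ is its slope.
\item[(ii)] $\displaystyle D(g,M,r)f=\int D\big(g\,\delta_re_M(\xi),M,\theta r\big)f\;\kappa(\xi)\,d\xi$.
\item[(iii)] Let $z\in\Gamma$ and $v\in\LL$, and let $g$ and $gv$ be within distance $r$ of $z$. Then
\begin{align*}
|D(g,M,r)f|&\lesssim\frac1r\fint_{B(z,C_1r)}|f|\,d\mu,\\
|D(gv,M',r)f-D(g,M,r)f|&\lesssim\Big(\frac{|v|}r+|M-M'|\Big)\frac1r\fint_{B(z,C_1r)}|f|\,d\mu .
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
The integral over $\W_M$ makes sense for every continuous $f$ on $\G$. For smooth $f$, integration by parts shows that it equals $\mathbb E\,(Z^Mf)(g\,\delta_rh_M)$. This gives (i). It also gives (ii), because $h_M$ has the law of $e_M(\xi_0)\,\delta_\theta h_M'$ with $h_M'$ an independent copy of $h_M$. The case of continuous $f$ follows by approximation.

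Let $\bar v=\delta_{1/r}v$, so that $|\bar v|\leq 2$. Since $f$ is constant on cosets of $\LL$,
$$D(gv,M',r)f=\frac1r\int_\W f(g\,\delta_rw)\,\zeta^{M'}(\bar v^{-1}w\bar v)\,dw .$$
Now (iii) follows from the smoothness of $\zeta$ and Lemma \ref{L:graph}.
\end{proof}

Fix $r_0>0$ and let $r_j=\theta^jr_0$. To each $z\in\Gamma$ and $j\geq0$ we attach a linear map $M_j(z)$ and a point $g_j(z)\in z\LL$ by
$$M_j(z)=D(z,0,r_j)\phi,\qquad y(g_j(z))=\int_\W\phi(z\,\delta_{r_j}w)\,\eta^0(w)\,dw .$$
Both formulas reproduce affine maps. So for every $\ell=c+Mx$,
\begin{equation}\label{frame}
|M_j(z)-M|+\frac{|y(g_j(z))-\ell(z)|}{r_j}\lesssim\frac1{r_j}\fint_{B(z,C_1r_j)}|\phi-\ell|\,d\mu .
\end{equation}
The constant map $\ell=y(z)$ gives $|M_j(z)|\lesssim\lambda$ and $d(g_j(z),z)\lesssim\lambda r_j$.

Let $u$ be a Lipschitz function on $\Gamma$. The slopes and the deviations of $u$ and $\phi$ at scale $r_j$ are
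\begin{align*}
a_j(z)&=D(g_j(z),M_j(z),r_j)u,&\alpha_j(z)&=\inf_{\ell\text{ affine}}\frac1{r_j}\fint_{B(z,Rr_j)}|u-\ell|\,d\mu,\\
b_j(z)&=D(g_j(z),M_j(z),r_j)\phi,&\beta_j(z)&=\inf_{\ell\text{ affine}}\frac1{r_j}\fint_{B(z,Rr_j)}|\phi-\ell|\,d\mu .
\end{align*}
Comparison with constants shows that $a_j$ and $\alpha_j$ are bounded uniformly in $j$ and $z$, and that
\begin{equation}\label{apriori}
|b_j|+\beta_j\leq C_3\lambda,\qquad\limsup_{j\to\infty}\big(|a_j(z)|+\alpha_j(z)\big)\lesssim\Lip u(z),
\end{equation}
where $C_3$ depends only on the splitting.

\subsection{The slopes are almost a martingale}

Let
$$K_j'(z,z')=r_j^{-q}\,\kappa^{M_j(z)}\big(\delta_{1/r_j}\pi(g_j(z)^{-1}z')\big).$$
As a function of $z'$, this is the density with respect to $\mu$ of the random point $\Pi\big(g_j(z)\,\delta_{r_j}e_{M_j(z)}(\xi_0)\big)$. We make it symmetric by setting
\begin{gather*}
K_j(z,z')=\min\{K_j'(z,z'),K_j'(z',z)\},\\
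P_jf(z)=f(z)+\int K_j(z,z')\big(f(z')-f(z)\big)\,d\mu(z').
\end{gather*}
Thus $P_jf(z)$ is the mean of $f$ for a probability measure on $B(z,C_1r_j)$, and $P_j$ is symmetric with respect to $\mu$. By the choice of $\kappa$,
\begin{equation}\label{lower}
K_j(z,z')\gtrsim r_j^{-q}\qquad\text{if }d(z,z')\leq r_j .
\end{equation}

\begin{prop}\label{P:drift}
At every point of $\Gamma$,
$$|P_ja_{j+1}-a_j|\leq C_\theta\,\beta_j\alpha_j,\qquad|P_jb_{j+1}-b_j|\leq C_\theta\,\beta_j^2 .$$
\end{prop}

\begin{proof}
The second estimate is the first one for the components of $\phi$. Fix $z$ and write $r,g,M,\alpha,\beta$ for $r_j,g_j(z),M_j(z),\alpha_j(z),\beta_j(z)$. Subtracting an affine function from $u$ changes neither side, so we may assume that $\fint_{B(z,Rr)}|u|\,d\mu=r\alpha$. By Lemma \ref{L:D}(iii),
\begin{equation}\label{child}
|a_{j+1}|\leq C_\theta\alpha\qquad\text{on }B(z,C_1r).
\end{equation}

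The coset $g\W_M$ is the set $\{y=\ell\}$, where $\ell=y(g)+M(x-x(g))$. Applying \eqref{frame} to the best affine approximation of $\phi$ on $B(z,Rr)$, we get
$$\fint_{B(z,Rr)}|\phi-\ell|\,d\mu\lesssim r\beta.$$
For $z'\in B(z,C_1r)$, let $g'$ be the point of $z'\LL\cap g\W_M$. Then $d(g',z')\leq C\lambda r\leq\theta r$. For $i\in\{j,j+1\}$, estimate \eqref{frame} at $z'$ gives
\begin{equation}\label{close}
g_i(z')=g'v_i\quad\text{with }v_i\in\LL,\qquad\frac{|v_i|}{r_i}+|M_i(z')-M|\leq C_\theta\beta .
\end{equation}

Lemma \ref{L:D}(ii) says that $a_j(z)=\int K_j'(z,z')\,D(g',M,\theta r)u\;d\mu(z')$. By \eqref{close} and Lemma \ref{L:D}(iii),
\begin{equation}\label{ideal}
\Big|a_j(z)-\int K_j'(z,z')\,a_{j+1}(z')\,d\mu(z')\Big|\leq C_\theta\beta\alpha .
\end{equation}

It remains to replace $K_j'$ by $P_j$. Put $w=\delta_{1/r}\pi(g'^{-1}g)$ and $\bar v=\delta_{1/r}v_j$. Since $g^{-1}g'\in\W_M$, identity \eqref{sym} gives $K_j'(z,z')=r^{-q}\kappa^M(w)$. On the other hand,
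$$K_j'(z',z)=r^{-q}\kappa^{M_j(z')}(\bar v^{-1}w\bar v).$$
By \eqref{close} the two differ by at most $C_\theta\beta r^{-q}$, and both vanish for $z'\notin B(z,C_1r)$. So the probability measure that defines $P_j$ at $z$ is within $C_\theta\beta$ of $K_j'(z,\cdot)\mu$ in total variation. Together with \eqref{child} and \eqref{ideal}, this proves the claim.
\end{proof}

\subsection{The slopes control the deviations}

The next estimate is the main use of the assumption that $W_1$ generates $\mathfrak w$.

\begin{prop}\label{P:dev}
There is $R'$, depending only on the splitting, with the following property. For every $\varepsilon\in(0,1)$ one can choose $\theta$ and $C_\varepsilon$ so that, if $\lambda$ is small in terms of $\varepsilon$, then
$$\alpha_j(z)\leq\fint_{B(z,R'r_j)}\big(C_\varepsilon|a_{j+1}-a|+\varepsilon\,\alpha_{j+1}\big)\,d\mu$$
for all $j$, all $z$ and every constant vector $a$. The same holds with $\beta,b$ in place of $\alpha,a$.
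\end{prop}

\begin{proof}
We first prove an inequality on $\W$. Let $O$ be a ball centered at $e$ for the Carnot--Carath\'eodory distance of $\W$ that contains $\{w:\|w\|\leq2R\}$, and let $O'$ be the ball of twice the radius. For a continuous $U$ on $\W$ set
\begin{align*}
\tilde a(w)&=\frac1\theta\int_\W U(w\,\delta_\theta w')\,\zeta^0(w')\,dw',\\
\tilde\alpha(w)&=\inf_{\ell\text{ affine}}\frac1\theta\fint_{\{w'\in\W:\ d(w,w')\leq(C_2+1)\theta\}}|U-\ell|\,dw' .
\end{align*}
We claim that for every $\varepsilon'>0$ there is $\theta$ such that, for all $U$,
\begin{equation}\label{flat}
\inf_{c\in\R}\int_O|U-c|\leq\frac1\theta\int_{O'}|\tilde a|+\varepsilon'\int_{O'}\tilde\alpha .
\end{equation}

Let $U^\theta(w)=\int U(w\,\delta_\theta w')\eta^0(w')\,dw'$. This mollification fixes affine functions. If $\ell$ is optimal for $\tilde\alpha(w)$, its slope is within $C\tilde\alpha(w)$ of $\tilde a(w)$. Writing $U=\ell+(U-\ell)$ near $w$, we obtain
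$$|X_iU^\theta(w)|\lesssim|\tilde a(w)|+\tilde\alpha(w),\qquad\fint_{\{w'\in\W:\ d(w,w')\leq\theta\}}|U-U^\theta|\lesssim\theta\,\tilde\alpha(w).$$
For small $\theta$, the second bound integrates to $\int_O|U-U^\theta|\lesssim\theta\int_{O'}\tilde\alpha$.

Suppose that \eqref{flat} fails for functions $U_\nu$ and parameters $\theta_\nu\to0$. Normalize the left side to be $1$. Then $\int_{O'}|\tilde a_\nu|\to0$ and $\int_{O'}\tilde\alpha_\nu\leq1/\varepsilon'$. So the horizontal gradients of $U_\nu^{\theta_\nu}$ are bounded in $L^1(O)$. On a ball of a Carnot group, such a sequence is precompact in $L^1$ after subtraction of its means \cite{Je,GN}. Hence a subsequence of $U_\nu-c_\nu$ converges in $L^1(O)$ to some $U_\infty$ with $\inf_c\int_O|U_\infty-c|=1$. For $\chi\in C_c^\infty(O)$,
$$\int\chi\,\tilde a_{\nu,i}=-\int(U_\nu-c_\nu)\,X_i\chi_\nu,\qquad\text{where }\chi_\nu(w)=\int\chi\big(w\,(\delta_{\theta_\nu}w')^{-1}\big)\,\eta^0(w')\,dw'.$$
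Since $\chi_\nu\to\chi$ in $C_c^1(O)$, we get $X_iU_\infty=0$ for every $i$. As the $X_i$ generate $\mathfrak w$, the function $U_\infty$ is constant. This contradiction proves \eqref{flat}.

We return to $\Gamma$. After a translation, a dilation and the subtraction of $a\cdot x$ from $u$, we may assume that $z=e$, $r_j=1$ and $a=0$. Let $U=u|_\W$. By Lemma \ref{L:graph}, $\alpha_j(e)\lesssim\inf_c\int_O|U-c|$, and $\Pi(O')\subset B(e,R')$ for a fixed $R'$. For $w\in O'$ we have $d(w,\Pi w)\leq C\lambda\leq\theta$ and $\tilde a(w)=D(w,0,\theta)u$. Lemmas \ref{L:graph} and \ref{L:D} therefore give
$$\tilde\alpha(w)\lesssim\alpha_{j+1}(\Pi w),\qquad|\tilde a(w)-a_{j+1}(\Pi w)|\lesssim\frac\lambda\theta\,\alpha_{j+1}(\Pi w).$$
Insert these in \eqref{flat}, with $\varepsilon'$ a small multiple of $\varepsilon$ and $\lambda\leq\varepsilon'\theta^2$. For $\beta_j$, argue on each component of $\phi$.
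\end{proof}

\section{Poincar\'e inequalities and equivalences}\label{sec:PI}

\subsection{A convex function}

Let $1<p\leq2$ and $\sigma=p-1$, and assume that $\lambda\leq\sigma$. Constants without a subscript remain independent of $p$. For $t\geq0$ let
$$H(a,t)=(|a|+t)^{p-2}t^2 .$$
This is equivalent to the shifted power function of Diening and Ettwein \cite{DE}, and we check the properties that we need. The function $H(a,\cdot)$ is increasing and convex, since
$$\partial_t^2H=(|a|+t)^{p-4}\big(2|a|^2+4\sigma|a|t+p\sigma t^2\big).$$
Also $H(a,Kt)\leq\max\{K,K^2\}H(a,t)$ for $K>0$. Considering separately $t\leq|a|$ and $t>|a|$, we get
\begin{equation}\label{H1}
(|a|+t)^p\leq4|a|^p+4H(a,t).
\end{equation}
If $t\geq|a-a'|$, then $|a'|+t\leq2(|a|+t)$, so $H(a,t)\leq2H(a',t)$. Together with \eqref{H1}, this gives for all $a,a',t$
\begin{equation}\label{H2}
\begin{gathered}
H(a,|a-a'|)\approx H(a',|a-a'|),\qquad H(a,t)\lesssim H(a',t)+H(a,|a-a'|),\\
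|a|^p\lesssim|a'|^p+H(a,|a-a'|).
\end{gathered}
\end{equation}

We consider pairs $\s=(a,b)$ with $|b|\leq C_3\lambda$, and define
\begin{gather*}
F(\s)=|a|^p\Big(1+\frac{|b|^2}\lambda\Big),\qquad N(a;t,\tau)=\sigma H(a,t)+\frac{|a|^p\tau^2}\lambda,\\
\Delta(\s,\s')=N(a;|a-a'|,|b-b'|).
\end{gather*}
Let $0\leq\tau\leq2C_3\lambda$. Then $\tau^2/\lambda\lesssim\sigma$, and \eqref{H2} implies
\begin{equation}\label{N1}
\begin{gathered}
N(a;t,\tau)\lesssim N(a';t,\tau)+\Delta(\s,\s'),\\
\Delta(\s,\s')\approx\Delta(\s',\s),\qquad\Delta(\s,\s'')\lesssim\Delta(\s,\s')+\Delta(\s',\s'').
\end{gathered}
\end{equation}
Moreover $(|a|+t)^{p-1}t=H(a,t)^{1/2}(|a|+t)^{p/2}$. By \eqref{H1},
\begin{equation}\label{N2}
(|a|+t)^{p-1}t\,\tau\leq2H(a,t)^{1/2}|a|^{p/2}\tau+2H(a,t)\,\tau\lesssim\sqrt{\lambda/\sigma}\;N(a;t,\tau).
\end{equation}

\begin{lemma}\label{L:convex}
If $\lambda/\sigma$ is small enough, then
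$$F(\s')\geq F(\s)+\nabla F(\s)\cdot(\s'-\s)+\tfrac14\Delta(\s,\s').$$
\end{lemma}

\begin{proof}
Let $t=|a'-a|$ and $\tau=|b'-b|$. The quantity $F(\s')-F(\s)-\nabla F(\s)\cdot(\s'-\s)$ equals
$$\Big(1+\frac{|b|^2}\lambda\Big)\big(|a'|^p-|a|^p-p|a|^{p-2}a\cdot(a'-a)\big)+\frac{|a|^p\tau^2}\lambda+\big(|a'|^p-|a|^p\big)\frac{|b'|^2-|b|^2}\lambda .$$
The Hessian of $|\cdot|^p$ is at least $p\sigma|\cdot|^{p-2}$, so the first term is at least $\frac12\sigma H(a,t)$. The absolute value of the last term is at most $C(|a|+t)^{p-1}t\tau$, and \eqref{N2} absorbs it.
\end{proof}

\subsection{Convexity implies an inequality with tails}

\begin{prop}\label{P:tail}
There is $c_0>0$ such that the following holds if $1<p\leq2$ and $\lambda\leq c_0(p-1)$. For every Lipschitz $u$ on $\Gamma$, $z_0\in\Gamma$ and $r_0>0$,
$$\fint_{B(z_0,r_0)}|u-u_{B(z_0,r_0)}|\,d\mu\leq C_p\,r_0\Big(r_0^{-q}\int_\Gamma e^{-d(z,z_0)/r_0}(\Lip u)^p\,d\mu(z)\Big)^{1/p}.$$
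\end{prop}

\begin{proof}
Let $\omega(z)=e^{-d(z,z_0)/r_0}$ and $\s_j=(a_j,b_j)$. Define
\begin{gather*}
F_j=F(\s_j),\qquad E_j=N(a_j;\alpha_j,\beta_j),\\
G_j(z)=\fint_{B(z,r_j)}\Delta\big(\s_j(z),\s_{j+1}(z')\big)\,d\mu(z').
\end{gather*}
These functions are bounded. We denote their integrals against $\omega\,d\mu$ by $\bar F_j,\bar E_j,\bar G_j$.

\emph{Step 1.} We claim that
\begin{equation}\label{chain}
\fint_{B(z,R'r_j)}\Delta\big(\s_j(z),\s_{j+1}(z')\big)\,d\mu(z')\lesssim G_j(z)+\fint_{B(z,Cr_j)}G_j\,d\mu .
\end{equation}
Let $z'\in B(z,R'r_j)$. Join $z$ to $z\,\pi(z^{-1}z')$ in $z\W$ by a curve of length at most $Cr_j$. By Lemma \ref{L:graph}(i), $\Pi$ moves the points of this curve by at most $C\lambda r_j$. So there are points $z=o_0,o_1,\dots,o_m=z'$ of $\Gamma$ with $d(o_i,o_{i+1})\leq r_j/3$, where $m\geq3$ is a fixed odd integer.

Replace each $o_i$ with $0<i<m$ by an arbitrary point of $B(o_i,r_j/3)$. Consecutive points are then within distance $r_j$. Evaluate $\s_j$ at the points with even index and $\s_{j+1}$ at those with odd index, and apply the quasi-triangle inequality in \eqref{N1} along the chain. Averaging over the intermediate points and then over $z'$ gives \eqref{chain}.

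\emph{Step 2.} Apply Proposition \ref{P:dev} with $a=a_j(z)$ and $b=b_j(z)$. The function $N(a;\cdot,\cdot)$ is increasing and convex. By Jensen's inequality and the first inequality in \eqref{N1},
$$E_j(z)\leq\fint_{B(z,R'r_j)}\Big(C_\varepsilon\,\Delta\big(\s_j(z),\s_{j+1}(z')\big)+C\varepsilon\,E_{j+1}(z')\Big)\,d\mu(z').$$
Here $C$ does not depend on $\varepsilon$ or $\theta$. The weight $\omega$ varies by a bounded factor on balls of radius $Cr_j$. So \eqref{chain} and Fubini's theorem give $\bar E_j\leq C_\varepsilon\bar G_j+C\varepsilon\bar E_{j+1}$. We now fix $\varepsilon$, and with it $\theta$, in terms of the splitting alone, so that
\begin{equation}\label{rec1}
\bar E_j\leq C\bar G_j+\tfrac12\bar E_{j+1}.
\end{equation}

\emph{Step 3.} Use Lemma \ref{L:convex} with $\s=\s_j(z)$ and $\s'=\s_{j+1}(z')$, and average in $z'$ with the measure that defines $P_j$. We have $|\nabla_aF|\lesssim|a|^{p-1}$ and $|\nabla_bF|\lesssim|a|^p$. By \eqref{lower}, Proposition \ref{P:drift} and \eqref{N2},
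$$F_j+cG_j\leq P_jF_{j+1}+C\big(|a_j|^{p-1}\alpha_j\beta_j+|a_j|^p\beta_j^2\big)\leq P_jF_{j+1}+C\sqrt{\lambda/\sigma}\,E_j .$$
The operator $P_j$ is symmetric and $P_j\omega\leq e^{C_1\theta^j}\omega$. Integrating and using \eqref{rec1}, we find $c_1>0$ such that
$$\bar F_j+2c_1\bar E_j-c_1\bar E_{j+1}\leq e^{C_1\theta^j}\bar F_{j+1}+C\sqrt{\lambda/\sigma}\,\bar E_j .$$
If $c_0$ is small, then $C\sqrt{\lambda/\sigma}\leq c_1$, and hence
$$\bar F_j+c_1\bar E_j\leq e^{C_1\theta^j}\big(\bar F_{j+1}+c_1\bar E_{j+1}\big).$$

\emph{Step 4.} By \eqref{H1} and \eqref{apriori},
$$\sigma(|a_j|+\alpha_j)^p\lesssim F_j+E_j\lesssim(|a_j|+\alpha_j)^p.$$
Iterate the conclusion of Step 3 and let $j\to\infty$. The reverse Fatou lemma and \eqref{apriori} give
$$\sigma\int\omega\,(|a_0|+\alpha_0)^p\,d\mu\lesssim\int\omega\,(\Lip u)^p\,d\mu .$$
For $z\in B(z_0,r_0)$, the affine function that is optimal for $\alpha_0(z)$ has slope within $C\alpha_0(z)$ of $a_0(z)$. Therefore
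$$\fint_{B(z_0,r_0)}|u-u_{B(z_0,r_0)}|\,d\mu\lesssim r_0\big(|a_0(z)|+\alpha_0(z)\big).$$
Raising this to the power $p$ and averaging over $z\in B(z_0,r_0)$ completes the proof.
\end{proof}

\subsection{The inequality with tails implies the existence of curves}

Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator of $(\Gamma,d,\mu)$. The next proof uses the standard chain argument, which goes back to Semmes; see the appendix of \cite{Ch}.

\begin{prop}\label{P:curves}
Let $p$ and $\lambda$ be as in Proposition \ref{P:tail}. Let $h\geq0$ be lower semicontinuous on $\Gamma$, let $z,z'\in\Gamma$, and let $m\in(0,\infty)$ satisfy $m^p\geq\mathcal M(h^p)(z)+\mathcal M(h^p)(z')$. Then some curve $\gamma$ in $\Gamma$ from $z$ to $z'$ satisfies
$$\int_\gamma(h+m)\,ds\leq C_p\,m\,d(z,z').$$
\end{prop}

\begin{proof}
For Lipschitz $u$, Proposition \ref{P:tail} bounds the mean oscillation of $u$ on $B(z,r)$ by $C_p\,r\,\mathcal M((\Lip u)^p)(z)^{1/p}$. Summing over dyadic radii at $z$ and at $z'$ gives
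\begin{equation}\label{point}
|u(z)-u(z')|\leq C_p\,d(z,z')\big(\mathcal M((\Lip u)^p)(z)+\mathcal M((\Lip u)^p)(z')\big)^{1/p}.
\end{equation}

Assume first that $h$ is bounded and continuous. For $\delta,T>0$, let $u(o)$ be the minimum of $T$ and
$$\inf\sum_i\big(h(o_i)+m\big)\,d(o_i,o_{i+1}),$$
where the infimum runs over finite chains in $\Gamma$ from $z$ to $o$ with steps at most $\delta$. Then $u$ is Lipschitz and $\Lip u\leq h+m$. By \eqref{point} with $T$ large, there is such a chain from $z$ to $z'$ whose sum is at most $C_p\,m\,d(z,z')$. Its length is at most $C_p\,d(z,z')$. Join its points by geodesics of $\G$ and let $\delta\to0$. Since $\Gamma$ is closed, the Arzel\`a--Ascoli theorem yields the required curve.

In general, write $h$ as an increasing limit of bounded continuous functions $h_\nu\geq0$, and let $\gamma$ be a subsequential limit of the corresponding curves. For each fixed $\nu$, lower semicontinuity of the line integral gives the bound for $\int_\gamma(h_\nu+m)\,ds$. Then let $\nu\to\infty$.
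\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $C_0=2/c_0$, where we may assume that $c_0\leq1$. Denote the exponent in the statement by $p_1\geq1+C_0\lambda$, and let $p=1+\frac12\min\{p_1-1,1\}$. Then $p<p_1$ and $\lambda\leq c_0(p-1)$. Proposition \ref{P:curves} with $h=0$ gives quasiconvexity.

Let $B=B(z_0,r)$. The curves of Proposition \ref{P:curves} with endpoints in $B$ have length at most $2C_pr$, so they stay in $B'=B(z_0,\Lambda r)$ with $\Lambda=2C_p+1$. Let $\varrho\in L^{p_1}(B')$ be an upper gradient of $u$, and let $h\geq\varrho\,\mathbf 1_{B'}$ be lower semicontinuous. For all $z,z'\in B$ we get
$$|u(z)-u(z')|\leq2C_p\,r\big(\mathcal M(h^p)(z)+\mathcal M(h^p)(z')\big)^{1/p}.$$
Average over $z$ and $z'$. H\"older's inequality and the maximal theorem in $L^{p_1/p}$ give
$$\fint_B|u-u_B|\,d\mu\leq C_{p_1}\,r\Big(r^{-q}\int_\Gamma h^{p_1}\,d\mu\Big)^{1/p_1}.$$
By the Vitali--Carath\'eodory theorem, $\int_\Gamma h^{p_1}\,d\mu$ can be taken arbitrarily close to $\int_{B'}\varrho^{p_1}\,d\mu$.
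\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $z_0=e$. Let $\W$ be the tangent group.

(i)$\Rightarrow$(ii). This follows from Remark \ref{R:local} and Theorem \ref{T2}, with $\lambda$ small in terms of $p$. The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). Repeat on $S$ the chain construction in the proof of Proposition \ref{P:curves}, with $h=0$ and $m=1$. The resulting function $u$ has the upper gradient $1$. Summing \eqref{PI} over dyadic radii gives $u(z')\leq C'd(z,z')$ for $z,z'$ near $e$, with $C'$ independent of $\delta$ and $T$. The chains then stay in a compact neighbourhood of $e$ in $S$, and a subsequence converges to a curve of length at most $C'd(z,z')$.

(iv)$\Rightarrow$(i). By Remark \ref{R:local}, $S$ agrees near $e$ with a graph, and $|y(z)|=o(\|z\|)$ as $z\to e$ in $S$. Let $w\in\W$ and $z_r=\Pi(\delta_rw)$. Then $\delta_{1/r}z_r\to w$ as $r\to0$. Join $e$ to $z_r$ in $S$ by a curve of length $O(r)$ and apply $\delta_{1/r}$. A subsequence converges to a rectifiable curve from $e$ to $w$ contained in $\{y=0\}$. This curve is horizontal with velocity in $W_1$, so $w$ lies in the subgroup generated by $\exp W_1$.
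\end{proof}

\section{Counterexamples}\label{sec:ex}

Write $\HH^n=\mathbb C^n\times\R$, with product $(\zeta,t)(\zeta',t')=(\zeta+\zeta',t+t'+\frac12\operatorname{Im}\sum_i\bar\zeta_i\zeta_i')$. Let $X_i,Y_i,T$ be the usual basis, with $[X_i,Y_i]=T$. For $n\geq2$ we use the splitting
$$W_1=\operatorname{span}\{X_2,Y_2,\dots,Y_n\},\qquad L_1=\operatorname{span}\{X_1+Y_2,\ Y_1+X_2,\ X_3,\dots,X_n\}.$$
Then $[L_1,L_1]=0$ and $\W\cong\HH^1\times\R^{n-2}$. Graphs over $\W$ are topological manifolds of dimension $n+1$, and $q=n+2$. We construct graphs that are locally disconnected by a very small set.

\subsection{Vertical curves}

Following the idea of \cite{Ko}, we lift a lacunary series. Let $(c_j)_{j\geq0}$ be a summable positive sequence with $c_j/2\leq c_{j+1}\leq c_j$, and let
$$T_J=\sum_{j>J}c_j,\qquad\zeta(\tau)=\sum_{j\geq0}2^{-j}\sqrt{c_j}\,e^{i4^j\tau}.$$

\begin{lemma}\label{L:curve}
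There is an absolute constant $\varepsilon_0>0$ with the following property. If $c_J\leq\varepsilon_0T_J$ for all $J$, there is an arc $\gamma=(\zeta,t):[0,1]\to\HH^1$ such that, whenever $4^{-J-1}<h\leq4^{-J}$ and $\tau,\tau+h\in[0,1]$,
$$|\zeta(\tau+h)-\zeta(\tau)|^2\lesssim h\,c_J,\qquad d(\gamma(\tau),\gamma(\tau+h))^2\approx h\,T_J .$$
\end{lemma}

\begin{proof}
Let $m_j=\min\{1,4^jh\}$. The assumptions on $c_j$ give
\begin{equation}\label{lac}
\sum_j2^{-j}\sqrt{c_j}\,m_j\lesssim\sqrt{h\,c_J},
\end{equation}
and the first estimate follows. Let $\gamma_\nu$ be the horizontal lift of the $\nu$-th partial sum of $\zeta$ that starts at height zero. The vertical coordinate of $\gamma_\nu(\tau)^{-1}\gamma_\nu(\tau+h)$ is
$$\frac12\sum_{j,l\leq\nu}2^{-j-l}\sqrt{c_jc_l}\;I_{jl},\qquad I_{jl}=\operatorname{Im}\int_\tau^{\tau+h}\big(e^{-i4^j\tau'}-e^{-i4^j\tau}\big)\,i4^le^{i4^l\tau'}\,d\tau'.$$
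We have $|I_{jl}|\lesssim m_jm_l$ unless $j=l>J$. For $l\leq J$ this is immediate. For $j\leq J<l$ it follows by integration by parts. For distinct $j,l>J$ it follows by computing the integral, since $4^l/|4^l-4^j|\leq4/3$. In the remaining case, $I_{jj}=4^jh-\sin(4^jh)$.

So the double series converges absolutely, and $\gamma_\nu$ converges pointwise to a map $\gamma$. By \eqref{lac}, the vertical coordinate of $\gamma(\tau)^{-1}\gamma(\tau+h)$ is $\frac12hT_J+O(hc_J)$. For small $\varepsilon_0$ this gives the second estimate, which also shows that $\gamma$ is continuous and injective.
\end{proof}

Regard $\HH^1$ as the subgroup of $\HH^n$ generated by $X_1$ and $Y_1$, and set
$$E=\Big\{\gamma(\tau)\exp\Big(\sum_{i=2}^n\tau_iY_i\Big):\ \tau,\tau_2,\dots,\tau_n\in[0,1]\Big\}.$$
The two factors commute, and the distance between two points of $E$ is comparable to
$$d(\gamma(\tau),\gamma(\tau'))+\sum_{i=2}^n|\tau_i-\tau_i'|.$$
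In particular $E$ is a topological $n$-cube. Since $Y_2,\dots,Y_n\in W_1$, Lemma \ref{L:curve} gives
\begin{equation}\label{flatE}
|y(z)-y(z')|\lesssim\sqrt{c_J/T_J}\;d(z,z')\qquad\text{for }z,z'\in E\text{ with }4^{-J-1}<|\tau-\tau'|\leq4^{-J},
\end{equation}
while $y(z)=y(z')$ if $\tau=\tau'$. Let $\mathcal N(\delta)$ be the least number of balls of radius $\delta$ that cover $\gamma([0,1])$. Let $z_*$ be the point of $E$ whose parameters are all equal to $1/2$.

\subsection{Small separating sets}

\begin{lemma}\label{L:cut}
Let $\Gamma$ be a $\lambda$-graph that contains $E$, and let $p\geq1$. If $\mathcal N(\delta)\,\delta^{3-p}\to0$ as $\delta\to0$, then $\Gamma$ supports no $p$-Poincar\'e inequality near $z_*$.
\end{lemma}

\begin{proof}
The set $E_\delta=\{z\in\Gamma:d(z,E)\leq\delta\}$ is covered by $C\mathcal N(\delta)\delta^{1-n}$ balls of radius $C\delta$. Hence $\mu(E_\delta)\lesssim\mathcal N(\delta)\delta^3$. In particular $\mu(E)=0$, so $\Gamma\setminus E$ is dense in $\Gamma$.

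Let $V\subset\Gamma$ be an arbitrarily small open neighbourhood of $z_*$ that is homeomorphic to $\R^{n+1}$ and misses the boundary of the cube $E$. Then $E\cap V$ is a nonempty $n$-manifold without boundary, closed in $V$. By Alexander duality,
$$\tilde H_0(V\setminus E;\mathbb Z_2)\cong H_c^n(E\cap V;\mathbb Z_2)\neq0 .$$
So $V\setminus E$ is the union of two disjoint nonempty open sets $O_1$ and $O_2$. Since $V$ is connected, some $z\in V$ lies in both closures.

Given $\Lambda$, take $r$ so small that $B(z,2\Lambda r)\subset V$. Let $u_\delta=\min\{1,d(\cdot,E)/\delta\}$ on $O_1$, and $u_\delta=0$ on $V\setminus O_1$. This function is continuous on $V$. A curve in $V$ can leave $O_1$ only through $E$, so $\varrho_\delta=\delta^{-1}\mathbf 1_{E_\delta}$ is an upper gradient of $u_\delta$ in $V$. Multiplication by a Lipschitz cutoff extends this pair to $\Gamma$ without changing it on $B(z,\Lambda r)$.

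As $\delta\to0$, the left side of \eqref{PI} tends to the mean oscillation of $\mathbf 1_{O_1}$ on $B(z,r)$, which is positive. The right side tends to zero, because $\delta^{-p}\mu(E_\delta)\lesssim\mathcal N(\delta)\delta^{3-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Take $c_j=(j+j_0)^{-2}$ with $j_0$ large. Then Lemma \ref{L:curve} applies, and both $T_J$ and $c_J/T_J$ tend to zero. The first limit gives $\mathcal N(\delta)=o(\delta^{-2})$. The second, with \eqref{flatE}, gives $|y(z)-y(z')|=o(d(z,z'))$ uniformly on $E$.

By the Whitney extension theorem in $\HH^n$ \cite[Theorem 6.8]{FSSC1}, a function with this property on a compact set extends to a function with continuous horizontal derivatives that vanish on the set. Let $\psi:\HH^n\to L_1$ be such an extension of $y|_E$, and let
$$S=\{y=\psi\}\cap\{|\nabla_H\psi|<1/2\},$$
where $\nabla_H$ is the horizontal gradient. At every point of $S$, the differential of $y-\psi$ is invertible on $L_1$. So $S$ is a regular submanifold that contains $E$, and its tangent group at $z_*$ is $\W$. By Remark \ref{R:local}, $S$ agrees with a graph near $z_*$. The proof of Lemma \ref{L:cut} is local, and with $p=1$ it gives the claim.

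(ii) Take $c_j=4^{-\epsilon j}$ with $\epsilon>0$ small. Then $c_J/T_J=4^\epsilon-1\approx\epsilon$, so $y|_E$ is $C\sqrt\epsilon$-Lipschitz by \eqref{flatE}. If $\epsilon=c\lambda^2$ with $c$ small, Lemma \ref{L:ext} with $\psi=y|_E$ provides a $\lambda$-graph that contains $E$. By Lemma \ref{L:curve}, $\mathcal N(\delta)\leq C_\epsilon\,\delta^{-2/(1+\epsilon)}$. So Lemma \ref{L:cut} applies for all $p<1+2\epsilon/(1+\epsilon)$, and in particular for all $p<1+c\lambda^2$.
\end{proof}

\begin{Remark}
For $n=2$, all tangent groups of the submanifold in (i) near $z_*$ are isomorphic to $\HH^1$. The $1$-Poincar\'e inequality is a bi-Lipschitz invariant, so no neighbourhood of $z_*$ in $S$ is bi-Lipschitz equivalent to an open subset of $\HH^1$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AL} G. Antonelli, E. Le Donne, \emph{Pauls rectifiable and purely Pauls unrectifiable smooth hypersurfaces}, Nonlinear Anal. 200 (2020), 111983.

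\bibitem{AY} G. Antonelli, R. Young, \emph{Vertical curves and vertical fibers in the Heisenberg group}, preprint (2024).

\bibitem{BBP} M. Bramanti, L. Brandolini, M. Pedroni, \emph{Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality}, Forum Math. 25 (2013), 703--769.

\bibitem{Bu} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CLY} V. Chousionis, S. Li, R. Young, \emph{The strong geometric lemma for intrinsic Lipschitz graphs in Heisenberg groups}, J. Reine Angew. Math. 784 (2022), 251--274.

\bibitem{CMPS} G. Citti, M. Manfredini, A. Pinamonti, F. Serra Cassano, \emph{Poincar\'e-type inequality for Lipschitz continuous vector fields}, J. Math. Pures Appl. 105 (2016), 265--292.

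\bibitem{DE} L. Diening, F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.

\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem{FS} B. Franchi, R. Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016), 1946--1994.

\bibitem{FSSC1} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{FSSC2} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Regular submanifolds, graphs and area formula in Heisenberg groups}, Adv. Math. 211 (2007), 152--203.

\bibitem{GN} N. Garofalo, D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

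\bibitem{HK} J. Heinonen, P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

\bibitem{KSC} B. Kirchheim, F. Serra Cassano, \emph{Rectifiability and parameterization of intrinsic regular surfaces in the Heisenberg group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 871--896.

\bibitem{Ko} A. Kozhevnikov, \emph{Roughness of level sets of differentiable maps on Heisenberg group}, arXiv:1110.3634.

\bibitem{LNPV} E. Le Donne, L. Nalon, N. Paddeu, S. Verzellesi, \emph{Hypergenerated Carnot groups}, arXiv:2503.24161.

\bibitem{Ma} M. Manfredini, \emph{A note on the Poincar\'e inequality for Lipschitz vector fields of step two}, Proc. Amer. Math. Soc. 138 (2010), 567--575.

\bibitem{Se} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. 2 (1996), 155--295.

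\bibitem{Vi} D. Vittone, \emph{Lipschitz graphs and currents in Heisenberg groups}, Forum Math. Sigma 10 (2022), e6.

\end{thebibliography}

\end{document}
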